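\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\cO}{\check\Omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Discs in Del Pezzo Surfaces]{Holomorphic Discs in Del Pezzo Surfaces with Arbitrary Singular SYZ Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the superpotential of a special Lagrangian torus fibre in a del Pezzo surface is a count of broken lines, for every smooth anti-canonical divisor and with no assumption on the singular fibres. The main step is to compute the open Gromov-Witten invariants near the Kodaira fibres $I_n^*$, $IV^*$, $III^*$ and $II^*$. We deduce that the disc counts are non-negative and that the open Gopakumar-Vafa conjecture holds for these fibrations.
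\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry attaches to a Fano manifold a superpotential, whose coefficients should count holomorphic discs of Maslov index two on the fibres of a Lagrangian torus fibration. For toric manifolds these discs were classified by Cho-Oh \cite{CO}. Auroux \cite{A} showed that for other fibrations the counts jump across walls, formed by the fibres which bound discs of Maslov index zero. In the algebraic approach \cite{KS1,GHK,CPS}, the walls are replaced by a scattering diagram and the discs by broken lines.

Let $Y$ be a del Pezzo surface and $D$ a smooth anti-canonical divisor. Collins-Jacob-Lin \cite{CJL} constructed special Lagrangian fibrations on $X=Y\setminus D$, and Lin \cite{L} proved that the two counts agree for them. His proof treats the generic case, where all singular fibres are nodal or cuspidal. He remarks that the local computations of \cite{L2} extend it to degree at least five. Two situations remain. The first is that of the fibres $I_n^*$, $IV^*$, $III^*$, $II^*$, where the initial rays of the scattering diagram were not known. Such fibres occur in every degree $d\le4$ (Example \ref{occur}). The second is that of a wall which runs into a singular point, where consistency at smooth points does not say what comes out. We settle both.

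\begin{thm}[= Theorems \ref{zero} and \ref{two}]\label{main}
Let $Y$ be any del Pezzo surface, $D$ any smooth anti-canonical divisor, and $\pi:X\to B$ any of the fibrations of \cite{CJL}. The open Gromov-Witten invariants of Maslov index zero form the tropical diagram of Definition \ref{tropdef}. For $u$ outside countably many affine lines and every class $\beta$ of Maslov index two,
\[
n_\beta(u)=n^{trop}_\beta(u).
\]
\end{thm}

The initial rays have a uniform description. Put $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(-1,-1)$, and attach integers $n_i$ to the additive Kodaira fibres as follows:
\begin{equation}\label{table}
\begin{array}{ccccccc}
II&III&IV&I_n^*&IV^*&III^*&II^*\\ \hline
(1,1)&(1,2)&(1,3)&(2,2,n+2)&(2,3,3)&(2,3,4)&(2,3,5)
\end{array}
\end{equation}

\begin{thm}[= Theorem \ref{local}]\label{mainlocal}
The open Gromov-Witten invariants near an additive fibre are given by the scattering at the origin of $n_i$ lines in direction $v_i$. Equivalently, they form the Gross-Hacking-Keel canonical scattering diagram of $\mathbb P^2$ blown up at $n_i$ points of the $i$-th coordinate line.
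\end{thm}

\begin{cor}[= Theorem \ref{int}]
For every $(Y,D)$, all $n_\beta(u)$ are non-negative integers, and the open Gopakumar-Vafa conjecture of \cite{L} holds.
\end{cor}

The local invariants of $I_n$, $II$, $III$ and $IV$ were computed in \cite{L2}, where $I_0^*$ is treated in part and the general case is posed as a question. Cheung-Lin \cite{CL} related $II$, $III$ and $IV$ to the mirrors of \cite{GHK}. Mandel \cite{M} matched the Kodaira monodromies with Looijenga pairs, and suggested that their canonical diagrams should be the right local models. Theorem \ref{mainlocal} confirms this in Floer theory. Correspondence theorems for other fibrations with nodal fibres are proved in \cite{L1,BCHL,VW}.

We take from \cite{L1,L2} the ideas of deforming a singular fibre and of following walls backwards. The new point is the choice of deformation. If the \emph{imaginary} part of the holomorphic symplectic form is kept exact, then all monodromy invariant lines pass through one point. This realizes by periods the picture of moving singularities in \cite{KS1,GHK}. Globally it is the \emph{real} part which is exact, and this prevents walls from running into additive fibres. As in \cite{L}, the counts are defined by Kuranishi structures. The results of Floer theory that we assume are listed in Theorems \ref{floer} and \ref{known}.

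Section 2 collects the geometry of the fibration. Section 3 defines the tropical counts, without reference to holomorphic discs. Sections 4 and 5 prove the correspondence in Maslov index zero and two. Section 6 contains the integrality results and examples.

\section{The Special Lagrangian Fibration}

Let $\omega$ be the Tian-Yau form on $X$, let $\Omega$ be the holomorphic volume form, and let $d=K_Y^2$. We use the following results.

\begin{thm}[\cite{TY,HSVZ,CJL,CJL2}]\label{geom}
\begin{enumerate}
\item Let $t=-\log|s_D|^2$, where $s_D$ defines $D$ and the norm is a suitable positively curved metric on $-K_Y$. Then $\omega=dd^c\rho$ with $\rho=\psi(t)+\phi$ and $\psi(t)=ct^{3/2}$, where $\phi$ and its derivatives decay exponentially in $\sqrt t$.
\item Every primitive class in $H_1(D)$ determines a special Lagrangian fibration $\pi:X\to B\cong\R^2$ with a section. Near infinity, each circle bundle over a closed geodesic in this class, in a level set of $t$, is an exponentially small perturbation of a fibre.
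\item After hyperK\"ahler rotation, $\pi$ is an elliptic fibration over $\C$ with holomorphic symplectic form $\cO=\omega+i\eta$, where $\eta=\pm\im\Omega$. It compactifies to a rational elliptic surface by adding an $I_d$ fibre, on which $\cO$ has a simple pole.
\end{enumerate}
\end{thm}

We normalize $d^c$ so that the current $dd^ct+[D]$ is a K\"ahler form in $c_1(Y)$.

\subsection{The Affine Structure}
Let $B_0$ be the set of regular values and $L_u=\pi^{-1}(u)$. For $\gamma\in H_2(X,L_u)$ put $Z_\gamma(u)=\int_\gamma\cO$. This function is holomorphic, and its differential depends only on $e=\partial\gamma$. We write it $dZ_e$. It is nowhere zero for $e\ne0$. Hence on a compact subset of $B_0$,
\begin{equation}\label{speed}
|dZ_e|\ge c\,|du|\qquad\text{for all } e\in H_1(L_u;\Z)\setminus\{0\}.
\end{equation}
The functions $\im Z_\gamma$ define the complex affine structure, and the intersection form $\langle\,,\rangle$ identifies $T_uB_0$ with $H_1(L_u;\R)$. A \emph{line of direction $e$} is an oriented curve along which $dZ_e$ is real and positive. Two classes are \emph{parallel} if their boundaries are proportional.

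These notions make sense for any elliptic fibration with a holomorphic symplectic form. On $X$ we have in addition that $\omega$ is exact, so
\begin{equation}\label{exact}
\re Z_\gamma(u)=x_\gamma(u):=\int_{\partial\gamma}d^c\rho
\end{equation}
depends only on $\partial\gamma$. The same formula defines $x_\beta$ for $\beta\in H_2(Y,L_u)$.

\subsection{Near a Singular Fibre}
Let $p$ be a singular value and $u$ a holomorphic coordinate centred at $p$. Put $N_e(u)=\int_p^udZ_e$ and $Z_\gamma(p)=Z_\gamma(u)-N_{\partial\gamma}(u)$.

\begin{lem}\label{asym}
There is $\nu>0$ such that $N_e(u)=(\nu+o(1))\,uZ_e'(u)$ as $u\to0$, uniformly in $e\in H_1(L_u;\R)\setminus\{0\}$.
\end{lem}
\begin{proof}
It suffices to work in a sector of angle $2\pi$. By Kodaira's normal forms, there is a basis in which $Z'_{(m,n)}=(m+n\tau)\varpi$ with $\varpi=(c+o(1))u^{1/\nu-1}$. Here $\tau$ either converges in the upper half-plane or equals $\frac{b}{2\pi i}\log u+O(1)$ with $b>0$. Then
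\[
N_{(m,n)}(u)=(m+n\tau(u))\int_0^u\varpi+n\int_0^u(\tau-\tau(u))\varpi .
\]
The first integral is $(\nu+o(1))u\varpi(u)$. The second is $o(|u\varpi(u)|\im\tau(u))$. Since $|m+n\tau|\ge|n|\im\tau$, the lemma follows.
\end{proof}

Call a line of direction $e$ near $p$ \emph{radial} if $N_e$ is real on it. These are the lines which run into or out of $p$. The lemma has two consequences near $p$. First, $e\mapsto N_e(u)$ is an isomorphism $H_1(L_u;\R)\to\C$, so \emph{non-parallel radial lines do not meet}. Second,
\begin{equation}\label{log}
|dZ_e|\ge\frac{|N_e|}{2\nu}\,\frac{|du|}{|u|}.
\end{equation}

Let $M$ be the preimage of a small disc about $p$, and let $\Gamma_p=H_2(M,L_u)\subset H_2(X,L_u)$. Then $Z_\gamma(p)=0$ for $\gamma\in\Gamma_p$. For a multiplicative fibre $I_n$ this holds because $\Gamma_p$ is generated by the Lefschetz thimbles $\delta_1,\dots,\delta_n$ of the nodes. For an additive fibre it holds because $\gamma\mapsto Z_\gamma(p)$ is monodromy invariant and vanishes on $H_2(M)$, while $H_1(L_u;\Q)$ has no coinvariants. In the additive case $\partial\Gamma_p$ has finite index in $H_1(L_u)$. So \eqref{exact} gives
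\begin{equation}\label{additive}
\re Z_\gamma(p)=0\quad\text{for all $\gamma\in H_2(X,L_u)$, if $p$ is additive.}
\end{equation}

\subsection{Near Infinity}
For $u$ near infinity let $\beta_0\in H_2(Y,L_u)$ be the class of a small disc transverse to $D$, and put $r=-x_{\beta_0}$. The cycle $\partial\beta_0$ is monodromy invariant. We have $dZ_e=(m+n\tau)\,dZ_{\partial\beta_0}$, where $(m,n)$ are the coordinates of $e$ in a basis starting with $\partial\beta_0$, and $\im\tau\to\infty$. Moreover
\begin{equation}\label{r}
r\circ\pi-\psi'(t)\ \text{ decays exponentially in }\sqrt t .
\end{equation}
Indeed, this holds on the fibres in Theorem \ref{geom}(2), and every point is exponentially close to one of them. The function $r\circ\pi$ is harmonic, being locally the real part of a holomorphic function. So the Cheng-Yau gradient estimate extends \eqref{r} to the whole end.

Fix $R$ so large that $\{r\ge R\}$ is a neighbourhood of infinity without singular values, on which $\im\tau\ge2$. Let $\bar r$ equal $r$ on this set and $R$ elsewhere. Then $\bar r$ is proper, and
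\begin{equation}\label{lip}
|d\bar r|\le|dZ_e|\qquad\text{for all } e\in H_1(L_u;\Z)\setminus\{0\}.
\end{equation}
For $\beta\cdot D=1$ we define the \emph{renormalized area} $a_\beta(u)=x_\beta(u)+\bar r(u)$.

The next lemma is a sharper form of a construction in \cite{L}.

\begin{lem}\label{kahler}
For large $T$ there is a K\"ahler form $\omega_T$ on $Y$, equal to $\omega$ on $\{t\le T+1\}$, such that for fibres in this set
\[
\omega_T(\beta)=A_T\,\beta\cdot D+x_\beta(u),\qquad A_T=\psi'(T)+o(1).
\]
\end{lem}
\begin{proof}
Cut off $\phi$ on $T+1\le t\le T+2$. This preserves positivity, because $\phi$ decays exponentially. Then replace $\psi$ on $t\ge T+2$ by a convex function which is linear of slope $A_T=\psi'(T+3)$ for large $t$. The new potential $\rho_T$ satisfies $dd^c\rho_T=\omega_T-A_T[D]$ with $\omega_T$ K\"ahler. Now apply Stokes' theorem.
\end{proof}

\section{Tropical Geometry}

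\subsection{Scattering Diagrams}
We work on $B$, or on the base of a deformation of part of $\pi$. We assume that the fibration is \emph{non-resonant}, meaning that no class with zero boundary has $Z_\gamma\in\R_{>0}$. For $X$ this follows from \eqref{exact}. Then finitely many classes with $Z_\gamma(u)>0$ always have their boundaries in an open half-plane.

A \emph{wall} of class $\gamma$ is a segment of a line of direction $\partial\gamma$ on which $Z_\gamma>0$, together with a real multiplicity. We call $Z_\gamma(u)$ its \emph{energy} at $u$. A \emph{scattering diagram} is a set of walls such that, for each $E$, only finitely many have energy at most $E$ somewhere in a given compact subset of $B_0$. Write $\tO(\gamma;u)$ for the total multiplicity of $\gamma$ at $u$. We identify diagrams with the same multiplicities, and discard walls on which $\tO$ vanishes.

Below a fixed energy, a \emph{joint} is a point where non-parallel walls meet. Elsewhere the walls through $u$ have a common primitive direction $e$. Their \emph{wall function} $f$ is given by
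\[
\log f=\sum_\gamma|\gamma|\,\tO(\gamma;u)z^\gamma,
\]
where $|\gamma|$ is the divisibility of $\partial\gamma$. A path crossing them acts by $z^\beta\mapsto z^\beta f^{\pm\langle\partial\beta,e\rangle}$. The exponent is positive when a line of direction $\partial\beta$ crosses in the same sense as the path.

The diagram is \emph{consistent} if, modulo any fixed energy, every sufficiently small loop about a point of $B_0$ acts trivially. By \cite[Theorem 6]{KS1}, the outgoing multiplicity of $\gamma$ at a point is then its incoming multiplicity plus a polynomial in incoming multiplicities of lower energy. This polynomial vanishes unless $\gamma$ is a sum of incoming classes which are not all parallel.

\begin{definition}
A consistent diagram is \emph{regular} if each compact subset of $B$ has an $\epsilon>0$ with the following property. Every wall of energy less than $\epsilon$ over this set lies near a singular value $p$ and has class in $\Gamma_p$.
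\end{definition}

Such walls are radial, so they have no joints among themselves. They therefore form rays out of $p$ with constant multiplicities. We call these the \emph{initial rays}.

A \emph{chain} is a path which runs backwards along lines of non-zero integral directions $e_0,e_1,\dots$. At the $j$-th corner, $e_j-e_{j+1}$ must be the boundary of a sum of classes of walls through that corner, not all parallel to $e_{j+1}$. The \emph{cost} of the chain is the sum of the energies of these walls and of the integrals of $|dZ_{e_j}|$ over the segments.

\begin{lem}\label{chain}
In a regular diagram, a chain of finite cost in a compact subset of $B$ has finitely many corners.
\end{lem}
\begin{proof}
Suppose not. The energies at the corners tend to zero. So eventually the walls involved are initial rays, and the corners approach the singular values. By \eqref{speed}, the chain crosses a given annulus about a singular value only finitely often. Hence it converges to one singular value $p$.

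On the tail, $\im N_{e_j}$ is a constant $c$, since it is constant along segments and initial rays are radial. If $c=0$, then at each corner two non-parallel radial lines meet, which is impossible. If $c\ne0$, the cost is infinite by \eqref{log}.
\end{proof}

\begin{lem}\label{descent}
Fix a regular diagram and $E>0$.
\begin{enumerate}
\item Near each singular value, all walls of energy at most $E$ are radial.
\item Follow a wall of energy at most $E$ backwards. At each joint or singular value, continue along an incoming wall of no greater energy. As long as it stays in a compact subset of $B$, this process takes finitely many steps.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix a small disc $V$ about $p$, and a non-radial wall of class $\gamma$ and energy at most $E$ at $u\in V$. Follow it backwards until it reaches $\partial V$ or begins at a joint. In the second case write $\gamma$ as a sum of incoming classes, not all parallel, and repeat with the non-radial summands. The branches of the resulting tree are chains, so the tree is finite by Lemma \ref{chain} and K\"onig's lemma.

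Its non-radial leaves lie on $\partial V$. They belong to a finite set of walls, and their number is bounded in terms of $E$ and $V$. Each edge has $\im N=-\im Z(p)$, and $\im Z(p)$ is the sum of the corresponding values for its leaves. So $|\im N|\ge c$ on all non-radial edges, where $c>0$ depends only on $E$ and $V$. Some branch of non-radial edges joins $u$ to $\partial V$, at cost at most $E$. By \eqref{log}, $|u|$ is bounded below.

(2) By (1), a compact set contains finitely many joints below energy $E$. By \eqref{speed}, a step from one joint or singular value to the next costs a definite amount of energy.
\end{proof}

On $B$ the compactness in (2) is automatic, by \eqref{lip}.

\subsection{Initial Rays}
Let $v_1,\dots,v_k$ be primitive vectors in a lattice of rank two. Let $P$ be the free monoid on symbols $\delta_{ij}$, $1\le j\le n_i$, with $\partial\delta_{ij}=v_i$. Place on $\R_{\le0}v_i$ an incoming wall with function $\prod_j(1+z^{\delta_{ij}})$. There is a unique set of outgoing rays which makes this diagram consistent \cite{KS1,GPS}. For primitive $e$, let $g_e$ be the function on the outgoing ray $\R_{\ge0}e$. Put
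\begin{equation}\label{vertex}
f_e=g_e\prod_j(1+z^{-\delta_{ij}})\ \text{ if } e=-v_i,\qquad f_e=g_e\ \text{ otherwise.}
\end{equation}

A \emph{marking} of an additive point $p$ consists of radial rays $\ell_1,\dots,\ell_k$ out of $p$ and, on each sector between them, a basis $\{\delta_{ij}\}$ of $\Gamma_p$. We write $v_i=\partial\delta_{ij}$ and require two conditions.
\begin{itemize}
\item Identify the sectors by means of the $v_i$. Then the directions of the radial rays go once around the circle, and $\ell_i$ has direction $-v_i$.
\item Across $\ell_i$, the basis changes by the Picard-Lefschetz transformation of an $I_{n_i}$ fibre with thimbles $\delta_{i1},\dots,\delta_{in_i}$.
\end{itemize}
A marking attaches the function $f_e$ to the radial ray of direction $e$.

The \emph{mutation} at $i$ replaces $\ell_i$ by the ray of direction $v_i$, and $\delta_{ij}$ by $-\delta_{ij}$. It also applies the Picard-Lefschetz transformation to the basis vectors on one side of $\R v_i$. We use two known facts. The functions \eqref{vertex} form the canonical scattering diagram of the Looijenga pair with toric model $(v_i,n_i)$ \cite[\S3.4]{GHK}. They are unchanged by mutation \cite[Theorem 1.24]{GHKK}.

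Markings arise as follows. Deform the fibration over a small disc $V$ about $p$ so that its singular fibres are $I_{n_i}$, at points $p_i$. Call the deformation \emph{central} if $\eta$ is exact and there is a smooth point $u_0$ with these properties: the lines from $u_0$ sweep out $V$ simply, and each $p_i$ lies on one of them, which is its invariant line. Take the thimbles $\delta_{ij}$ along the segments from $p_i$ to $u_0$, with $Z_{\delta_{ij}}(u_0)>0$. They form a basis of $\Gamma_p$. Together with the continuations of these segments from $p_i$ to $\partial V$, they define a marking.

\begin{prop}\label{marking}
Every additive point has arbitrarily small central deformations whose markings are all related by mutations to one marking of the type \eqref{table}. For this marking $v_1,v_2$ is a basis, and $v_3=-v_1-v_2$ when $k=3$.
\end{prop}
\begin{proof}
\emph{Step 1: splitting the fibre.} The germ is the minimal resolution of a Weierstrass model $y^2=x^3+a_4(u)x+a_6(u)$, and $\cO$ is a unit times $du\wedge dx/y$. We deform the equation with a parameter $s$, keeping this expression for $\cO$. After a finite base change the family has a simultaneous resolution \cite{Sl}. The Euler numbers of the new singular fibres add up to that of the old one, which is $\sum n_i$.

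For $II$ add $sx$ to the right side. For $III$ add $sx^2$. For $IV$ write $a_6=b^2$ and replace it by $(sx+b)^2$. In the first case all new fibres are multiplicative. In the other two, the fibre at $u=0$ is $I_m$ with $m\ge2$ and $m\ge3$ respectively. There is more than one singular fibre, since the monodromy is not unipotent. So we obtain $I_{n_1}$ and $I_{n_2}$.

In the remaining cases the Weierstrass model has a singularity $D_{n+4}$, $E_6$, $E_7$ or $E_8$. Adding polynomials to $a_4$ and $a_6$ gives a versal deformation of it, because its Tjurina algebra is spanned by the $u^j$ and $xu^j$. Deleting the trivalent vertex of the Dynkin diagram leaves $A_{n_1-1}+A_{n_2-1}+A_{n_3-1}$. So there is a one-parameter deformation with these three singularities \cite{Sl}. They lie in different fibres, since a Weierstrass cubic has at most one singular point. These fibres have Euler numbers at least $n_i$, so they are exactly $I_{n_1},I_{n_2},I_{n_3}$.

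The group $H_2(M)$ has rank $\sum n_i-1$. The form $\cO$ vanishes on the components of the fibres, which span a subgroup of rank $\sum n_i-k+1$. For $k=2$ it follows that $\cO$ is exact. For $k=3$ one period $m(s)$ remains, which is holomorphic with $m(0)=0$. We restrict $s$ to an arc out of $0$ on which $m(s)$ is real. Then $\eta$ is exact.

\emph{Step 2: the centre.} Now $y_e=\im Z_\gamma$ depends only on $e=\partial\gamma$. These functions form a section $y$ of $H^1(L_u;\R)$, which gives affine coordinates. Let $\mathcal E$ be the vector field with $\mathcal E y=y$. For $s=0$ we have $y_e=\im N_e$, so $\mathcal E$ points outwards on $\partial V$ by Lemma \ref{asym}. This persists for small $s$.

Near $p_i$, the coordinates $y$ identify each side of the invariant line with part of a closed half-plane. Thus the flow of $\mathcal E$ extends continuously through $p_i$, along the invariant line.

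Choose a unimodular basis with $dZ_2=\tau\,dZ_1$ and $\im\tau>0$. The form $y_2\,d\re Z_1-y_1\,d\re Z_2$ is independent of the basis. It is closed because $dZ_1\wedge dZ_2=0$. By Lemma \ref{asym} it has no periods about the $p_i$, and its primitive $\Psi$ is continuous on $V$. In a real basis with $y_1=0$ at a given point, we find $\mathcal E\Psi=y_2^2/\im\tau$. So $\Psi$ increases strictly along non-constant orbits, and every backward orbit accumulates at a zero of $y$.

Each zero attracts a neighbourhood of itself under the backward flow. The basins are open and disjoint and cover $V$. Hence there is exactly one zero $u_0$. The orbits are the lines from $u_0$, so the deformation is central provided that $u_0$ is not one of the $p_i$.

\emph{Step 3: moving the centre.} Replace $\cO$ by $(1+w(u))\cO$, where $w$ is a small polynomial for which $m$ stays real. Suppose that $y(p_i)=0$ for all such $w$. Then for each $j\ne i$, the complex linear functional of $w$ given by $Z_{\delta_{j1}}(p_i)$ is a multiple of the functional $m$. For $k=2$ it is zero. But these functionals integrate $w$ against non-zero measures on arcs from $p_j$ to $p_i$, and the arcs meet only at $p_i$. By Mergelyan's theorem they are linearly independent, a contradiction. So $u_0$ is smooth for generic such $w$.

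The field $\mathcal E$ stays transverse to $\partial V$. Hence the directions of the rays parametrize $\partial V$ throughout the deformation, and the marking transfers to $p$. It is locally constant in $(s,w)$ where $u_0$ is smooth. Near a parameter with $u_0=p_i$, a smooth centre lies on one of the two halves of the invariant line of $p_i$. The two resulting markings differ by the mutation at $i$. Since the arc is connected, all our markings are related by mutations.

\emph{Step 4: the type.} We compute the trace of the monodromy. This will also show that the $v_i$ are never parallel, so that the rays $\ell_i$ are distinct. For $k=2$ the trace is $2-n_1n_2\langle v_1,v_2\rangle^2$. It equals $1,0,-1$ for $II,III,IV$, so $v_1,v_2$ is a basis.

For $k=3$ let $A,B,C$ be the three numbers $\sqrt{n_in_j}\,|\langle v_i,v_j\rangle|$. Each is either zero or at least $2$. Multiplying the three transvections gives
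\[
A^2+B^2+C^2\mp ABC=\kappa:=2-\text{trace},
\]
with the minus sign exactly when the $v_i$ positively span the plane. Here $\kappa=4$ for $I_n^*$, and $\kappa=6-n_3$ otherwise. If two of $A,B,C$ vanish then so does the third. Since $0<\kappa\le4$, it follows that all three are non-zero and that the sign is minus. The same holds after any mutation, and a mutation replaces $A$ by $BC-A$, or similarly for $B$ or $C$.

Choose the marking with least $A+B+C$, and order the numbers so that $2\le C\le B\le A$. Then $A\le BC/2$. The left side decreases in $A$ on this range, so
\begin{equation}\label{markov}
B^2(C-2)\le C^2-\kappa .
\end{equation}

Suppose $\kappa=4$. If $C>2$, then \eqref{markov} gives $C^2\le B^2\le C+2$, which is absurd. So $C=2$ and $A=B$. After relabelling, $v_1,v_2$ is a basis and $v_3=-a(v_1+v_2)$. Since $v_3$ is primitive, $a=1$.

Suppose $\kappa=6-n_3$. Then \eqref{markov} and $B\ge C$ give $C<3$, so $C^2$ is $6$ or $8$. The value $8$ needs $n_3=4$, and then \eqref{markov} gives $B^2<8$, which is impossible. So $C^2=6$, and after relabelling $v_1,v_2$ is a basis. Now \eqref{markov} gives $B^2<3n_3$, so $B^2=2n_3$. Then $A^2\le B^2C^2/4=3n_3$. All three determinants are therefore $\pm1$, and $v_1+v_2+v_3=0$.
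\end{proof}

\begin{definition}\label{initial}
At an $I_n$ point, the \emph{tropical initial rays} are the two halves $\ell^\pm$ of the invariant line, with functions $\prod_j(1+z^{\pm\delta_j})$. At an additive point, they are the radial rays with the functions \eqref{vertex}, for the marking of Proposition \ref{marking}.
\end{definition}

This marking is obtained from periods alone. We make no claim about other markings.

\subsection{The Tropical Diagram}
By \eqref{additive}, no wall runs into an additive point, and every wall which leaves one starts with energy zero.

Now let $p$ be an $I_n$ point. By \eqref{exact}, $\re Z_\gamma(p)$ is a fixed multiple of $\langle\partial\gamma,\partial\delta_1\rangle$. So all walls with positive energy at $p$ arrive from one side $H^-$ of the invariant line and leave on the other side $H^+$. Identify the classes on the two sides across $\ell^+$. Let $\Theta^-$ and $\Theta^+$ be the ordered products of the arriving and leaving walls, along half-circles from $\ell^-$ to $\ell^+$. Let $K$ be the crossing of $\ell^+$ from $H^-$ to $H^+$. We impose the rule
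\begin{equation}\label{rule}
\Theta^+=K\,\Theta^-K^{-1},
\end{equation}
in the ring completed along the monoid generated by the $\delta_j$ and the arriving classes. In other words, the arriving walls scatter with a full line carrying $\prod_j(1+z^{\delta_j})$. This determines the leaving walls.

\begin{definition}\label{tropdef}
A \emph{tropical diagram} on $B$ is a regular diagram which has the initial rays of Definition \ref{initial} and satisfies \eqref{rule} at each multiplicative point. Its multiplicities are written $\tO^{trop}(\gamma;u)$.
\end{definition}

\begin{prop}\label{unique}
There is at most one tropical diagram, and each of its multiplicities is computed from the initial rays in finitely many steps. Its walls through $u$ have energy at least $\bar r(u)-R$.
\end{prop}
\begin{proof}
At a joint or a multiplicative point, each outgoing multiplicity is determined by finitely many incoming ones of no greater energy. A wall which starts with energy zero is an initial ray. By Lemma \ref{descent}(2) this recursion terminates. Applied to the joints of two diagrams together, it shows that they agree. Finally, a wall through $u$ can be followed back to a singular value, where $\bar r=R$. The last claim now follows from \eqref{lip}.
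\end{proof}

Existence will follow from Theorem \ref{zero}.

\subsection{Broken Lines}
A \emph{broken line} ending at $u$ is a path in $B_0$ made of finitely many segments. Each segment carries a monomial $cz^\beta$ with $\beta\in H_2(Y,L)$, and is a line of direction $\partial\beta$. The first segment comes from infinity and carries $z^{\beta_0}$. Each bend lies on a wall of the tropical diagram, with function $f$ and primitive direction $e$. At a bend, $cz^\beta$ is replaced by another term of $cz^\beta f^{|\langle\partial\beta,e\rangle|}$. We let $n_\beta^{trop}(u)$ be the sum of the final coefficients over the broken lines of final class $\beta$.

The map $\partial:H_2(X,L_u;\Q)\to H_1(L_u;\Q)$ is onto. So $\im Z$ defines $y_e(u)\in\R/\eta(H_2(X;\Q))$ for every $e$. Let $\Sigma$ be the countable set of singular values and of crossing points of non-parallel lines $\{\im Z_\gamma=0\}$. Call $u$ \emph{generic} if no $y_e(u)$ with $e\neq0$ is among the values $y_{e'}(q)$, where $q\in\Sigma$ and $e'$ is any integral class. This excludes countably many lines. The value $y_{\partial\beta}$ is conserved along segments and at bends. Hence a path traced backwards from a generic point by the rules above avoids $\Sigma$ and crosses walls transversally.

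\begin{lem}\label{finite}
Let $u$ be generic, let $\partial\beta\ne0$ and let $C>0$. Trace backwards from $(\beta,u)$, with all possible bends, as long as the renormalized area is at least $-C$. The resulting tree is finite. Each branch either reaches renormalized area $-C$, or goes to infinity with a class whose boundary is $\partial\beta_0$. In particular, $n_\beta^{trop}(u)$ is a finite sum.
\end{lem}
\begin{proof}
By \eqref{lip}, the renormalized area does not increase as we go backwards. At a bend it drops by the energy of the walls used. These walls therefore have energy at most $a_\beta(u)+C$. By Proposition \ref{unique}, all bends lie in a compact set $Q$.

Along a segment, $x$ decreases at unit speed for $|dZ|$, and it is bounded below over $Q$. The segment does not run into a singular value. So it offers finitely many bends. An infinite branch would be a chain of finite cost, which stays in a compact set by \eqref{lip}. Lemma \ref{chain} and K\"onig's lemma show that the tree is finite.

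A segment which never reaches $-C$ goes to infinity. Let $(m,n)$ be its direction there. If $n\ne0$, then $|dZ|\ge2|dr|$ and the renormalized area tends to $-\infty$. If $n=0$, then $m>0$ and the renormalized area is $(1-m)r$. Hence $m=1$.

Finally, the renormalized area of a broken line starts at $0$ and never decreases. So every broken line is a branch of the tree.
\end{proof}

\section{Floer Theory and Discs of Maslov Index Zero}

\subsection{Open Gromov-Witten Invariants}
Let $L$ be a Lagrangian torus in a closed symplectic $4$-manifold, with the translation invariant spin structure, and fix $E>0$. Consider tame almost complex structures for which $L$ bounds no stable disc of negative Maslov index and area at most $E$. Call such a $J$ \emph{free} if there is also no such non-constant disc of index zero. For free $J$, let $n_\beta$ be the degree of the evaluation map $\mathcal M_{1,\beta}\to L$, and put $W_J=\sum_{\mu(\beta)=2}n_\beta z^\beta$.

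\begin{thm}[\cite{FOOO,F,Tu,L1,Yu}; see {\cite[\S\S4--5]{L}}]\label{floer}
Modulo area greater than $E$, a path $J_t$ with free ends determines an automorphism $\Theta$ with the following properties.
\begin{enumerate}
\item It sends $W_{J_0}$ to $W_{J_1}$, respects concatenation, and depends only on the homotopy class of the path.
\item The quotient $\Theta(z^\beta)/z^\beta$ is a series with constant term $1$ in the classes of the index zero discs which occur along the path.
\item If their boundaries are positive multiples of one primitive $e$, then $\Theta(z^\beta)=z^\beta f^{\langle\partial\beta,e\rangle}$ for a series $f$ independent of $\beta$.
\end{enumerate}
The coefficients depend only on the moduli spaces, not on the taming form.
\end{thm}

Given an elliptic fibration with $\cO=\omega+i\eta$, choose a Hermitian metric $g$, conformally normalized so that $\omega=g(J\cdot,\cdot)$ defines an almost complex structure $J$. Then $\eta$ vanishes on $J$-complex lines. So a $J$-holomorphic disc on $L_u$ has $Z_\gamma(u)>0$, and this number is its area. For the Tian-Yau metric, $J$ is the complex structure of $Y$, and we apply Theorem \ref{floer} with the forms $\omega_T$.

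We also use two kinds of small perturbation. The first replaces $\cO$ by $e^{-i\theta}\cO$ over a large compact set. The fibres do not change and $\omega_T$ remains taming. The second deforms the fibration and $\cO$ over a disc about a singular value. The new real part vanishes on the fibre class, and the intersection form of $H_2(M)$ is negative definite modulo that class. So its cohomology class extends to $Y$, and it extends to a symplectic form close to $\omega_T$.

In both cases we cut off the change of $J$ inside $X$. Then $D$ stays holomorphic and $\rho$ stays plurisubharmonic. Since $\mu(\beta)=2\beta\cdot D$, there are no discs of negative index. Discs of index zero lie in $X$ and obey the maximum principle for $\rho$. For the second kind of perturbation we only use discs of small area, which by monotonicity stay where $J$ comes from $\cO$.

Fukaya's trick converts a short path in $B_0$ into a path of almost complex structures. Assume non-resonance. By Gromov compactness, the fibres bounding index zero discs of bounded area lie on locally finitely many lines. Crossing such a line defines a wall function, and hence the \emph{open Gromov-Witten invariants} $\tO(\gamma;u)$ of \cite{L}. We call the resulting diagram the \emph{Floer diagram}. It is consistent by Theorem \ref{floer}(1).

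The Floer diagram is also regular. Indeed, by monotonicity a disc of small area has its boundary near a singular fibre and stays near that fibre.

The next lemma is a version of the deformation invariance in \cite{L2}.

\begin{lem}\label{stable}
Suppose that the index zero discs of area at most $E$ on $L_u$ have parallel classes, and let $E'<E$. Then $u$ has a neighbourhood with the following property. For every sufficiently small perturbation, the walls of energy at most $E'$ in it are the walls through $u$, each displaced to the nearby line of its class, with unchanged multiplicity.
\end{lem}
\begin{proof}
By Gromov compactness, the only classes which occur near $u$ and near the given structure, below an energy between $E'$ and $E$, already occur at $u$. Take a short transversal arc with free ends. Its ends stay free during a small perturbation, so its automorphism does not change. All crossings along the arc commute. Hence the logarithm of the automorphism records the multiplicity of each class separately.
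\end{proof}

We quote two computations.

\begin{thm}\label{known}
\begin{enumerate}
\item \textup{(\cite{L1,L2}; \cite[\S4.3]{L})} At an $I_n$ point, the initial rays of the Floer diagram are those of Definition \ref{initial}.
\item \textup{(\cite[Theorem 1.1]{L})} For $u$ near infinity, $n_{\beta_0}(u)=1$.
\end{enumerate}
\end{thm}

Part (1) does not depend on $g$. This follows from Lemma \ref{stable}, because any two Hermitian metrics are joined by a path. Part (2) concerns only a neighbourhood of $D$, and makes no use of the types of the singular fibres.

\subsection{The Local Invariants}

\begin{thm}\label{local}
At an additive point, the initial rays of the Floer diagram are those of Definition \ref{initial}.
\end{thm}
\begin{proof}
Fix $\gamma\in\Gamma_p$ and a radial ray on which $Z_\gamma>0$. Choose $E'<E$ so small that discs of area at most $E$ with boundary near the singular fibre stay in $M$, for all structures close to the given one. Shrink $V$ until $\gamma$ has energy less than $E'$ on $\partial V$.

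Take a small central deformation from Proposition \ref{marking}. By mutation invariance we may use its own marking. Then rotate its phase by a much smaller $\theta$. For all but countably many $\theta$, the result is non-resonant and no $Z_{\gamma'}(p_i)$ is real and non-zero. So only initial rays touch the $p_i$, and these are given by Theorem \ref{known}(1). By Lemma \ref{stable}, we may compute the multiplicity of $\gamma$ on $\partial V$ in this structure, and no wall of energy at most $E$ enters $V$.

Let $\sigma_i$ be the segment from $p_i$ outwards to $\partial V$. Identify classes on $V\setminus\bigcup\sigma_i$, and let $P$ be the monoid generated by the $\delta_{ij}$. Let $V'$ be a small disc about $u_0$, on which every $\re Z_{\delta_{ij}}$ is at least some $c>0$. Consider the finitely many classes in $P$ of degree at most $E/c$ with non-zero boundary. For $\theta=0$ their lines pass through $u_0$. So for small $\theta$, two non-parallel ones meet only in $V'$, and those not parallel to $v_i$ avoid a fixed neighbourhood of $\sigma_i$.

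We claim that every wall of energy at most $E$ either lies on an initial ray, or comes from a joint in $V'$ and has class in $P$ of degree at most $E/c$. By Lemma \ref{descent}(2), we may assume this for the walls arriving at a joint. The outward initial ray from $p_i$ meets only walls parallel to $v_i$. So the joint involves only classes in $P$, and it lies in $V'$. An outgoing class of energy at most $E$ there has degree at most $E/c$. This proves the claim.

Thus exactly three, or two, walls enter $V'$, with functions $\prod_j(1+z^{\delta_{ij}})$. The others leave $V'$ in the cyclic order of their directions, apart from the order among parallel walls, which commute. Work modulo the classes in $P$ whose period at $u_0$ exceeded $E'$ before the rotation. If $V'$ and $\theta$ are small, all other classes in $P$ have energy less than $E$ on $V'$. Hence the loop $\partial V'$ acts trivially. By uniqueness of the consistent completion, the outgoing functions are the $g_e$.

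There are no joints outside $V'$, so these walls reach $\partial V$ unchanged. The outward initial rays contribute the extra factors in \eqref{vertex}. Finally, if $\gamma\in P$ and its ray has direction $\partial\gamma$, then its energy at $u_0$ is less than on $\partial V$. So $\gamma$ is not lost in the truncation.
\end{proof}

\subsection{The Correspondence in Index Zero}

\begin{thm}\label{zero}
The Floer diagram of $X$ is the tropical diagram. That is, $\tO(\gamma;u)=\tO^{trop}(\gamma;u)$ wherever these numbers are defined.
\end{thm}
\begin{proof}
The Floer diagram is regular, and it has the right initial rays by Theorems \ref{known} and \ref{local}. By Proposition \ref{unique}, it remains to prove \eqref{rule} at an $I_n$ point $p$.

Fix a class $\gamma_0$ and $E>Z_{\gamma_0}(p)>0$. By Lemma \ref{descent}(1), there is a disc $V$ about $p$ in which all walls of energy at most $E+1$ are radial. Let $P$ be generated by the $\delta_j$ and by the finitely many classes which enter $V$ with energy at most $E$. Shrink $V$ so that $\gamma_0$, and the finitely many elements of $P$ which divide it, have $|Z|<E$ on $V$. We may also assume that Lemma \ref{stable} applies at every point of $\partial V$.

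Rotate the phase by a small generic $\theta$, so that only the initial rays $\ell^\pm$ touch $p$. Let $\gamma\in P$ be not parallel to $\delta_1$. Then $Z_\gamma(p)>0$, and $\langle\partial\gamma,\partial\delta_1\rangle$ has a sign independent of $\gamma$. On the new invariant line, $\im(e^{-i\theta}Z_\gamma)$ is strictly monotone, in a sense independent of $\gamma$. Its value at $p$ is $-Z_\gamma(p)\sin\theta$. So for one sign of $\theta$ it vanishes nowhere on $\ell^-$, for all such $\gamma$. We choose this sign.

By Lemma \ref{stable}, the walls entering $V$ are the displaced arriving walls. By induction using Lemma \ref{descent}(2), every wall in $V$ of energy at most $E$, other than $\ell^-$, has class in $P$ and does not meet $\ell^-$. Work modulo the elements of $P$ which do not divide $\gamma_0$. Cut $\partial V$ at $\ell^-$, and shrink the resulting arc towards $p$ inside $V\setminus\ell^-$. This does not change its automorphism. Near $p$ the arc crosses only $\ell^+$, so the automorphism is $K$.

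By Lemma \ref{stable}, the same automorphism equals $(\Theta^+)^{-1}K\Theta^-$ for the unperturbed diagram. The argument also shows that $\gamma_0$ is not a leaving class unless it lies in $P$. Since $\gamma_0$ was arbitrary, \eqref{rule} follows.
\end{proof}

\section{The Superpotential}

A generic fibre bounds no disc of index zero, so its counts $n_\beta(u)$ are defined. We need to control them near infinity, and for classes with zero boundary.

\begin{lem}\label{infinity}
There is $C>0$ such that $n_\beta(u)=0$ whenever $a_\beta(u)\le-C$. If $u$ is near infinity and $\partial\beta=\partial\beta_0$, then $n_\beta(u)$ is $1$ for $\beta=\beta_0$ and $0$ otherwise.
\end{lem}
\begin{proof}
For $u$ near infinity define $T$ by $\psi'(T)=r(u)$. By \eqref{r}, $L_u$ lies in $\{|t-T|\le1\}$. Lemma \ref{kahler} gives $\omega_T(\beta)=a_\beta(u)+o(1)$, with an error independent of $\beta$. On the remaining compact part of $B$ we use one fixed $T$, and the difference is bounded. Holomorphic discs have positive area, so the first claim follows.

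If $\partial\beta=\partial\beta_0$, then $a_\beta(u)=0$, so the area tends to zero as $u\to\infty$. Fix a tubular neighbourhood $U$ of $D$. All the $\omega_T$ equal $\omega$ near $\partial U$. By monotonicity, a stable disc of class $\beta$ stays in $U$. Then $\beta-\beta_0$ is a multiple of $[D]$ which has intersection number zero with $D$. Since $D^2>0$, we get $\beta=\beta_0$. Theorem \ref{known}(2) gives the value.
\end{proof}

\begin{lem}\label{null}
If $u$ is generic and $\partial\beta=0$, then $n_\beta(u)=0$.
\end{lem}
\begin{proof}
Perturb $J$ slightly so that it is generic. It remains free, so all discs of class $\beta$ are simple and regular \cite{Laz}. They form a $1$-manifold. At its ends the disc degenerates to a sphere attached to a constant disc, and the boundary loop shrinks to a point. So each component of $\mathcal M_{1,\beta}$ closes up to a torus or a sphere, swept out by loops which are null-homotopic in $L_u$. The evaluation map has rank at most one on fundamental groups, and hence has degree zero.
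\end{proof}

\begin{thm}\label{two}
For every generic $u$ and every $\beta\in H_2(Y,L_u)$ with $\beta\cdot D=1$, we have $n_\beta(u)=n_\beta^{trop}(u)$.
\end{thm}
\begin{proof}
No broken line has $\partial\beta=0$, so that case is Lemma \ref{null}. Otherwise, move $u$ backwards along the line of direction $\partial\beta$. By Theorem \ref{floer}, $n_\beta$ changes only when we cross a wall. By Theorem \ref{zero}, this is a wall of the tropical diagram. Let $f$ be its function and $e$ its primitive direction. Let $u^-$ and $u^+$ be points just before and after it, for the forward orientation. Then
\[
n_\beta(u^+)=n_\beta(u^-)+\sum_{\beta'\ne\beta}n_{\beta'}(u^-)\cdot\big(\text{coefficient of $z^{\beta}$ in } z^{\beta'}f^{|\langle\partial\beta',e\rangle|}\big).
\]
The terms of the sum are the possible bends at this wall. Each $n_{\beta'}(u^-)$ can be evaluated just behind the crossing point, on the line of direction $\partial\beta'$ through that point. We apply the same procedure to it.

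Take $C$ from Lemma \ref{infinity}. By Lemma \ref{finite} the procedure produces a finite tree. It expresses $n_\beta(u)$ as a sum, over the branches, of the product of the bending coefficients times a terminal disc count. By Lemmas \ref{finite} and \ref{infinity}, the terminal count is $1$ if the branch goes to infinity with class $\beta_0$, and $0$ otherwise. The branches which contribute are exactly the broken lines, with their weights.
\end{proof}

\section{Integrality and Examples}

Put $\sigma(\gamma)=(-1)^{|\gamma|}$, which is a quadratic refinement of the intersection form. Following \cite{L}, define $\Omega(\gamma;u)$ by
\[
\tO(\gamma;u)=-\sigma(\gamma)\sum_{k\mid\gamma}\frac{\Omega(\gamma/k;u)}{k^2}.
\]
Equivalently, the wall function is $\prod_\gamma(1-\sigma(\gamma)z^\gamma)^{|\gamma|\Omega(\gamma;u)}$. The open Gopakumar-Vafa conjecture asserts that $\Omega(\gamma;u)\in\Z$.

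\begin{thm}\label{int}
For every $(Y,D)$ and every fibration of Theorem \ref{geom}, all $\Omega(\gamma;u)$ are integers, and $n_\beta(u)\in\Z_{\ge0}$ for generic $u$.
\end{thm}
\begin{proof}
We use two algebraic results about a joint whose incoming directions lie in an open half-plane. If the incoming functions are products of factors $1+z^\gamma$, then so are the outgoing ones \cite[Theorem 1.13 and Appendix C.3]{GHKK}. If the incoming numbers $\Omega$ are integers, then so are the outgoing ones \cite[\S6]{KS2}.

Both properties hold for the initial rays at an $I_n$ point. By non-resonance, the two results apply at every joint. They also apply to \eqref{rule}, which is a scattering of the same kind. Induction using Lemma \ref{descent}(2), in the perturbed structure of Theorem \ref{local}, gives both properties for the initial rays at an additive point. The same induction on $B$ then gives them for all walls. In particular every bending coefficient is a non-negative integer, and Theorem \ref{two} completes the proof.
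\end{proof}

\begin{ex}\label{occur}
Let $1\le d\le4$. Embed $D=\C/(\Z+\tau\Z)$ as a plane cubic with a flex at the origin, and blow up $9-d$ generic points of $\R/\Z$. No root of $K_Y^\perp$ restricts trivially to $D$, so $Y$ is a del Pezzo surface. Take the fibration attached to the class of $\R/\Z$.

The map $H_2(X)\to K_Y^\perp$ is onto. Modulo the periods of $D$, the period of $\Omega$ on a lift of $\alpha$ is the point $\mathcal O(\alpha)|_D$. Hence every root has a lift on which $\eta$ vanishes, and therefore $\cO$ vanishes. On the rational elliptic surface, such a class is effective up to sign \cite{GHK2}, so it is supported on fibres. The root system of $K_Y^\perp$ is $D_5$, $E_6$, $E_7$ or $E_8$. It is irreducible, so it is carried by one fibre, and comparing ranks identifies that fibre. Thus $\pi$ has a fibre of type $I_1^*$, $IV^*$, $III^*$, $II^*$ for $d=4,3,2,1$ respectively.
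\end{ex}

\begin{ex}
For $I_0^*$ the type is $(2,2,2)$, and the Looijenga pair is a cubic surface with a triangle of lines. Its canonical diagram is computed in \cite{GHKS}. So by Theorem \ref{local}, every rational ray out of an $I_0^*$ point carries a function
\[
(1-z^{\gamma_0})^{-4}\prod_{j=1}^8(1+z^{\gamma_j}),\qquad |\gamma_0|=2,\quad|\gamma_1|=\dots=|\gamma_8|=1 .
\]
That is, $\Omega(\gamma_0)=-2$ and $\Omega(\gamma_j)=1$ for $1\le j\le8$, and all other classes on the ray have $\Omega=0$.
\end{ex}

\end{document}
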